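# BFKL Pomeron calculus: existence and classification of solutions for nucleus-nucleus scattering, and an exact bound on the opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Braun's equations for nucleus-nucleus scattering, keeping both Pomeron fields and the full BFKL kernel, with no scaling ansatz and no cutoff. For unitary initial conditions with a monotone gluon density, we prove that unitary solutions exist at every rapidity. An exact sum rule shows that the eikonal of any such solution is at most the total number of dipoles in the two nuclei. At high energy the solution is not unique. There are three types, all of which occur, and their actions tend to the dipole number of one nucleus, of the other, or of both. The least action approaches its limit as the inverse square of the saturation momentum, up to factors subexponential in rapidity. The limit accounts for the plateau seen in published numerical solutions.

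## 1 Introduction

This paper is concerned with the solutions of the equations proposed by Braun [1] for the collision of two nuclei. These equations sum the tree diagrams of interacting BFKL Pomerons, and they extend the Balitsky-Kovchegov (BK) equation [2] to two dense systems. One field is fixed at each end of the rapidity interval, so neither existence nor uniqueness is automatic.

Our starting point is the work of Contreras, Levin and Meneses [3], which continues Refs. [4]. They eliminate one field by a conjectured reflection relation and solve the remaining equation semi-classically. In their solution both fields are saturated in a wide region, and the opacity grows as the square of the rapidity. They expect the solution to be unique, but leave this unproved.

The full system has been studied numerically. Braun [5] found that iterations diverge above a certain rapidity, and asked whether solutions exist there. Bondarenko and Motyka [6] found asymmetric solutions in which one field is close to the BK solution, as happens in zero transverse dimensions [7]. Bondarenko and Braun [8] observed that the action of these solutions levels off. Analytically, Kovner, Levin and Lublinsky [9], and recently Levin [10], linearized the equations near their fixed points, including the one at which one field is saturated and the other is damped. The asymmetric picture is due to these papers. To our knowledge, the two-point problem itself has had no existence proof, classification or exact bound. We provide these here. Pomeron loops [11] are not included.

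In section 2 we recall the equations and remove the momentum derivatives from them. In section 3 we prove existence and derive the sum rule. Section 4 contains estimates in the saturation domain, which we use in section 5 to classify the solutions. In section 6 we calculate the scattering amplitude. In the conclusions we compare the results with earlier work.

## 2 The BFKL Pomeron calculus for nucleus-nucleus scattering

### 2.1 Equations of motion

This subsection only fixes notation. We absorb $\bar\alpha_S=\alpha_SN_c/\pi$ into the rapidity $y\in[0,Y]$ and put $l=\ln(k^2/k_0^2)$. At each transverse position $b'$ the equations read [1,5]

$$
\begin{aligned}(\partial_y-\chi)N+N^2+2K^{-1}(N^\dagger KN)&=0,\\ (-\partial_y-\chi)N^\dagger+N^{\dagger2}+2K^{-1}(NKN^\dagger)&=0.\end{aligned}\tag{2.1}
$$

Here $K=\partial_l^2(\partial_l+1)^2$, and the BFKL operator $\chi$ multiplies $e^{-\gamma l}$ by $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Nucleus $A$ fixes $N$ at $y=0$, and nucleus $B$ fixes $N^\dagger$ at $y=Y$. We use the standard constants

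$$
\kappa=\min_{0<\gamma<1}\frac{\chi(\gamma)}{\gamma}=\frac{\chi(p)}p\approx4.88,\qquad p\approx0.63,\qquad\gamma_c=1-p .
$$

The variable $z_Y$ of Ref. [3] is $\kappa Y$ up to a constant. With the normalization of Ref. [8], the amplitude is

$$
\mathrm{Im}\,A(b,Y)=1-e^{-\Omega/2},\qquad\frac\Omega2=\frac{k_0^2}{2\pi\alpha_S^2}\int d^2b'\,\omega,\tag{2.2}
$$

where $\omega$ is the dimensionless action given in Eq. (2.8).

### 2.2 Equations without derivatives

Let $\mathbb L$ be the Hilbert space with the product $(X,X')=\int e^lXX'\,dl$. We write $X_x(l)=X(l-x)$ and $l_\pm=\max(\pm l,0)$, and define

$$
HX=\int_0^\infty e^{-x}X_x\,dx,\qquad IX=\int_l^\infty X\,dl',\qquad G=H+I=HI=IH .
$$

These operators multiply $e^{-\gamma l}$ by $1/(1-\gamma)$, $1/\gamma$ and $1/\gamma(1-\gamma)$. Their norms in $\mathbb L$ are 2, 2 and 4, the operator $I$ is adjoint to $H$, and $K^{-1}=G^2$. The integral representation of $\psi$ gives

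$$
\chi=I+J,\qquad JX=\int_{-\infty}^\infty j(x)(X_x-X)\,dx,\qquad j(x)=\frac1{e^{|x|}-1}.\tag{2.3}
$$

In $\mathbb L$ the operator $\chi$ is self-adjoint and $\chi\le4\ln2$. By Eq. (2.3), $e^{y\chi}$ is a convolution with a positive measure (see also Ref. [12]).

We introduce new fields by

$$
2N=GW,\qquad2N^\dagger=GV,\qquad T=HW=-2\partial_lN,\qquad U=HV=-2\partial_lN^\dagger .
$$

In the notation of Ref. [3], $T=1-e^{-\phi}$. Since $G^{-1}=-\partial_l(\partial_l+1)$, we have

$$
G^{-1}(GX\,GX')=X\,GX'+X'\,GX-2HX\,HX'.
$$

With this identity Eq. (2.1) becomes

$$
\partial_yW=F(W,V),\qquad-\partial_yV=F(V,W),\tag{2.4}
$$

$$
F(W,V)=\chi W-W\,GW+T^2-R,\qquad R=W\,GV+G(WV)-2I(WU).\tag{2.5}
$$

Setting $R=0$ gives the BK equation. Applying $H$ to the first equation, we obtain

$$
\partial_yT=\chi T-T\,IT-HR .\tag{2.6}
$$

The triple Pomeron vertex is $\Gamma(h;X,X')=\frac12\big(h,G^{-1}(GX\,GX')\big)$, and

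$$
(h,F(W,V))=(h,\chi W)-\Gamma(h;W,W)-2\Gamma(W;V,h).\tag{2.7}
$$

Put $v_1=\Gamma(V;W,W)$ and $v_2=\Gamma(W;V,V)$. Braun's action with sources $W_A$, $W_B$ is

$$
\omega=(W_B,W(Y))+(W_A-W(0),V(0))-\int_0^Y\big[(V,(\partial_y-\chi)W)+v_1+v_2\big]dy .\tag{2.8}
$$

On a solution $W(0)=W_A$ and $V(Y)=W_B$, and Eq. (2.7) reduces the action to

$$
\omega=(W_B,W(Y))+\int_0^Yv_2\,dy .\tag{2.9}
$$

### 2.3 Initial conditions and physical solutions

Let $\mathcal M\subset\mathbb L$ be the closed convex set of non-increasing functions with values in $[0,1]$. For $W\in\mathcal M$ we write $W(l)=\mu_W((l,\infty))$ with a positive measure $\mu_W$. Note that $W\le T\le GW$.

**Assumption.** $W_A$ and $W_B$ are non-zero, absolutely continuous elements of $\mathcal M$, and are $O(e^{-2l})$ at large $l$.

We choose $k_0$ so that both are positive at $l=1$. For each nucleus we define

$$
\rho_A=-e^l\partial_lW_A\ge0,\qquad n_A=\int\rho_A\,dl=\int e^lW_A\,dl .
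$$

The unintegrated gluon density of Refs. [6,8] is $f=\bar\alpha_Sk^2(T-W)/2\pi\alpha_S^2$, so $\rho_A\propto\partial_lf_A$. The assumption therefore says that $f_A$ rises monotonically to its perturbative plateau and that the initial amplitude does not exceed unity. The quantity

$$
S_A=\frac{k_0^2\,n_A}{2\pi\alpha_S^2}=\frac{f_A(k\to\infty)}{\bar\alpha_S}\tag{2.10}
$$

is the number of dipoles per unit area.

The initial condition $\phi=\phi_0e^{-l}$, for which the equation is solved in Ref. [3], gives $W_A=1-(1+\phi)e^{-\phi}$ and satisfies the assumption. So does $W_A=\lambda(1+e^l)^{-2}$ with $0<\lambda\le1$, which is the shape used in Ref. [8] and in variant II of Ref. [5].

We call a solution **physical** if $W$ and $V$ are bounded functions, belong to $C^1([0,Y];\mathbb L)$, and obey the unitarity constraints $0\le T,U\le1$. Monotonicity is not required, since it will follow.

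Below, $C$ denotes positive constants that may depend on the sources and on fixed auxiliary parameters, but not on $Y$ or on the solution.

## 3 Solutions at arbitrary rapidity

### 3.1 One field in a given background

Let $V(y)$ be continuous in $\mathbb L$ and uniformly bounded, with $0\le U\le1$. We solve $\partial_yW=F(W,V)$ with the help of the following theorem [13].

*Let $\mathcal M$ be a closed convex subset of a Hilbert space. Let $F(y,W)$ be continuous on $[0,Y]\times\mathcal M$ and bounded on bounded sets. Suppose that (a) $F(y,W)$ lies in the closed convex cone generated by $\mathcal M-W$, and (b) $(W_1-W_2,F(y,W_1)-F(y,W_2))\le C\|W_1-W_2\|^2$. Then each initial value in $\mathcal M$ gives a unique $C^1$ solution on $[0,Y]$ with values in $\mathcal M$.*

*Continuity.* For monotone $W$ we have $(W_x-W)^2\le|W_x^2-W^2|$, and the difference on the right has a fixed sign. Hence

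$$
\|W_x-W\|^2\le|e^x-1|\,\|W\|^2 .\tag{3.1}
$$

The integral for $JW$ thus converges absolutely in $\mathbb L$. It is continuous on $\mathcal M$ by dominated convergence. The other terms of $F$ are built from bounded operators and bounded factors, and they are continuous for the same reason. All terms are bounded on bounded sets.

*Condition (a).* Substitute the step function $W=1_{l<l'}$ into Eq. (2.5). For $l>l'$ this gives $R=e^{l'-l}U(l')$. For $l<l'$ one finds $\partial_lR=0$ and $R=(GV+U)(l')$. By linearity,

$$
R(l)=\int_{l'>l}(GV+U)\,d\mu_W+\int_{l'\le l}e^{l'-l}U(l')\,d\mu_W\ \ge0 .\tag{3.2}
$$

We also have

$$
F=JW+(1-W)IW+T(T-W)-R,\tag{3.3}
$$

and $T-W=\int_0^\infty e^{-x}(W_x-W)dx=\int_{l'\le l}e^{l'-l}d\mu_W$. Therefore $F=F_1+F_2+F_3+F_4$, where

$$
\begin{aligned}F_1&=\int\big[j(x)-e^{-x}1_{x>0}\big](W_x-W)\,dx,&F_2&=(1-W)\,IW,\\ F_3&=\int_{l'\le l}e^{l'-l}\big[1-U(l')+T(l)\big]d\mu_W,&F_4&=-\int_{l'>l}(GV+U)\,d\mu_W .\end{aligned}
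$$

Each term lies in the required cone:

1. In $F_1$ the bracket is positive and $W_x\in\mathcal M$.
2. For $F_2$, note that $W+n^{-1}(1-W)\min(IW,n)\in\mathcal M$, and let $n\to\infty$.
3. The function $W+F_3/2$ is the integral over $\mu_W$ of non-increasing functions of $l$ with values in $[0,1]$. Since $\mu_W$ has mass at most 1, it belongs to $\mathcal M$.
4. For $F_4$, note that $W-n^{-1}\int_{l'>l}\min(GV+U,n)\,d\mu_W\in\mathcal M$, and let $n\to\infty$.

*Condition (b).* For $\delta=W_1-W_2$, the difference of the right-hand sides is

$$
\chi\delta-\delta\,(GW_1+GV)-W_2\,G\delta+(T_1+T_2)H\delta-G(\delta V)+2I(\delta U).
$$

Here $\chi\le4\ln2$ and $GW_1+GV\ge0$, while the remaining terms are bounded operators acting on $\delta$. This proves (b).

We denote the solution by $W=\Phi_AV$, and its counterpart for the second equation by $V=\Phi_BW$. The proof of (b) only needs $W_2$ to be bounded, so $\Phi_AV$ is the only bounded solution. Consequently **every physical solution takes values in $\mathcal M$.**

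### 3.2 Existence

Eqs. (2.6) and (3.2), with Duhamel's formula, give

$$
T(y)\le e^{(y-y_0)\chi}\,T(y_0),\qquad y\ge y_0 .\tag{3.4}
$$

Since $T(0)\le\min(1,n_Ae^{-l})$, for every $0<\gamma<1$ we have

$$
T\le n_A^\gamma e^{\chi(\gamma)y-\gamma l},\qquad U\le n_B^\gamma e^{\chi(\gamma)(Y-y)-\gamma l}.\tag{3.5}
$$

In particular $GW,GV\le C+(\kappa Y-l)_+$.

Let $\mathcal X$ be the closed convex set of pairs $(W,V)\in C([0,Y];\mathcal M)^2$ that satisfy Eq. (3.5). The map $\Phi(W,V)=(\Phi_AV,\Phi_BW)$ sends $\mathcal X$ into itself. Its fixed points are exactly the physical solutions.

This map is continuous, by (b), Gronwall's inequality and the bound $\|F(W,V_1)-F(W,V_2)\|\le16\|V_1-V_2\|$. Monotone functions below $\min(1,\mathrm{const}\cdot e^{-3l/4})$ form a compact subset of $\mathbb L$, by Helly's theorem. At fixed $Y$ the rapidity derivatives of the images are uniformly bounded. The range of $\Phi$ is therefore relatively compact, and Schauder's theorem gives a fixed point. For $W_A=W_B$ the same argument applies to the invariant convex subset $V(y)=W(Y-y)$.

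**Theorem 1.** *A physical solution exists for every $Y$. For identical sources a symmetric physical solution exists for every $Y$.*

### 3.3 The sum rule

A shift of $l$ by $x$ commutes with $\chi$ and multiplies both the scalar product and $\Gamma$ by $e^x$. Using Eq. (2.7) for both fields and completing the squares, we find

$$
\frac d{dy}(W_x,V)=v_1-e^xv_2-\Gamma(V;W_x-W,W_x-W)+\Gamma(W_x;V_x-V,V_x-V).\tag{3.6}
$$

The functions $GW$ and $HW$ are Lipschitz with constant 1. Together with Eq. (3.1), this shows that the last two terms are $O(|x|^{3/2})$.

At $x=0$, Eq. (3.6) reads $\frac d{dy}(W,V)=v_1-v_2$. We subtract this, integrate over $y$, divide by $x$ and let $x\to0$. The right-hand side tends to $-\int v_2\,dy$. The boundary term at $y=0$ tends to $\int\rho_AV(0)\,dl$. At $y=Y$ we use $(W_x,W_B)=e^x(W,(W_B)_{-x})$, and the boundary term tends to $(W(Y),W_B)-\int\rho_BW(Y)\,dl$. Comparing with Eq. (2.9), we obtain the following result.

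**Theorem 2.** *For every physical solution and every $Y$,*

$$
\boxed{\ \omega=\int\rho_A(l)\,V(l,0)\,dl+\int\rho_B(l)\,W(l,Y)\,dl\ }\tag{3.7}
$$

*and therefore $0\le\omega\le n_A+n_B$.*

The sum rule also restricts the fields at intermediate rapidities. For $V\in\mathcal M$, Fubini's theorem gives

$$
(V,X)=\int e^lHX\,d\mu_V,\qquad\Gamma(V;X,X)=\int e^l\,HX\,GX\,d\mu_V ,\tag{3.8}
$$

so $v_1,v_2\ge0$. Eq. (2.9) can now be written as

$$
\omega=(W(y),V(y))+\int_y^Yv_1\,dy'+\int_0^yv_2\,dy'\ \ge\ (W(y),V(y)).\tag{3.9}
$$

The operator $H$ is an average, and $W$ and $V$ are both non-increasing. Chebyshev's inequality then gives, at every $y$,

$$
T\,U\le H(WV)\le(n_A+n_B)\,e^{-l}.\tag{3.10}
$$

Thus **the two fields cannot both be saturated above a fixed, energy-independent momentum.**

For $l\ge0$, split the integral $GV=\int_l^\infty U$ at $\kappa Y+2l$. We use the monotonicity of $U$ and Eq. (3.10) below this point, and Eq. (3.5) with $\gamma=p$ above it. The result is

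$$
T\,GV\le C(1+Y+l)\,e^{-l},\qquad l\ge0 .\tag{3.11}
$$

Finally, $V\le U$ implies

$$
R\le W\,GV+H(WV)\tag{3.12}
$$

for any pair in $\mathcal X$. On a solution, therefore, $R\le C(1+Y+|l|)e^{-l_+}$.

## 4 Evolution in the saturation domain

In this section $(W,V)\in\mathcal X$ and $Y$ is large. Except in section 4.2, we only use the equation for the field being estimated. We write $\bar W=1-W$ and $\bar T=1-T$.

We integrate the equations against weights with respect to $dl$. For this measure $J$ is symmetric, the transpose of $I$ is $\int_{-\infty}^l$, and the transpose of $H$ is $H^tw=\int_0^\infty e^{-x}w(l+x)dx$. All our weights fall exponentially as $l\to-\infty$ and grow at most as $e^{\gamma_cl}$ as $l\to+\infty$. The integrals converge, because the terms of $F$ lie in $\mathbb L$ and their integrals over unit intervals grow at most linearly as $l\to-\infty$.

### 4.1 Motion of the front

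We adapt the compactly supported comparison functions used for Fisher-KPP fronts [14]. Fix $0\le c<\kappa$ and put

$$
L\theta=-c\theta'+J\theta+\int_{-\infty}^\xi\theta .
$$

This operator multiplies $e^{q\xi}$ by $\sigma(q)=\chi(q)-cq$. Let $q\in(0,1)$ minimize $\sigma$. Then $\sigma>0$ and $\sigma'=0$, so

$$
L\big[e^{q\xi}(1-\xi^2/r^2)\big]=e^{q\xi}\big[\sigma\,(1-\xi^2/r^2)-\sigma''/r^2\big].
$$

For large $r$ the bracket on the right is positive when $|\xi|\le r-1$. Now replace the parabola by its positive part. This increases the left-hand side on $(-r,r)$. Within unit distance of either end, the gain from $J$ is at least $e^{q\xi}/Cr$, which dominates the term $\sigma''/r^2$. After a shift and a rescaling we have a Lipschitz function $0\le\theta\le1$, positive exactly on $(0,2r)$, such that $L\theta\ge d>0$ on this interval.

Let $z(y)$ move with speed $c$, and put

$$
m=\int\theta(l-z)W\,dl,\qquad X=\int_z^{z+2r}W\,dl,\qquad m\le X\le\min\big(2rW(z),GW(z)\big).
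$$

We integrate Eq. (3.3) against $\theta(l-z)$ and use Eq. (3.12). We drop the positive term $T(T-W)$ and the part of $IW$ that lies beyond $z+2r$. The terms $W\,IW$ and $W\,GV$ then cost at most $mX$ and $m\,GV(z)$. The term $\int WV\,H^t\theta$ costs at most $X\,GV(z)$ inside the window. To the left of the window it is outweighed by $\int WJ\theta$, since $j(x)-e^{-x}\ge e^{-2x}$ for $x>0$. Hence

$$
m'\ge X\big[d-m-2GV(z)\big]+\Sigma,\qquad\Sigma=\frac1C\int_{-\infty}^ze^{2(l-z)}W\,dl .\tag{4.1}
$$

In particular,

$$
GV(z(y),y)\le d/4\ \text{ on }[y_0,y_1]\quad\Longrightarrow\quad m(y_1)\ge\min\big(m(y_0),d/2\big).\tag{4.2}
$$

Now take $c=0$. The function $J\theta-H^t\theta$ is continuous and is positive at both ends of the window, so it is at least $-C\theta$ inside. This gives a second inequality,

$$
m'\ge-\big[C+GV(z)\big]m+\Sigma .\tag{4.3}
$$

Let $g=GW(z)+GV(z)$. Using Eq. (4.1) when $g\le d/4$ and Eq. (4.3) otherwise, we obtain $m'\ge(d/2-Cg)m+\Sigma$.

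For the window at $z=0$ we have $m(0)>0$ and $GV(0)\le CY$. Eq. (4.3) then gives $m\ge1/C$ for $y\le1/Y$. During this interval, every window with $z\ge2r$ has $\Sigma\ge e^{-2z}/C$. For such a window and $y\ge1$,

$$
2r\ge m(y)\ge\frac{e^{-2z}}{CY}\exp\Big(\frac d2\,y-C\int_0^yg\,dy'\Big).
$$

Taking logarithms, we see that the two fields cannot both remain small:

$$
\int_0^y(GW+GV)(z,y')\,dy'\ge\frac yC-C(1+z+\ln Y),\qquad z\ge2r,\ y\ge1 .\tag{4.4}
$$

### 4.2 Approach to the unitarity limit

Let $(W,V)$ be a physical solution and $\ell>0$. For $0<\eta\le1/2$ define

$$
\Theta=\frac1{1+e^{-\eta(l-\ell)}},\qquad\vartheta=\Theta'=\eta\,\Theta(1-\Theta),\qquad u(y)=\int\vartheta\,\bar T\,dl .
$$

Since $|\vartheta'|\le\eta\vartheta$ and $|\vartheta''|\le\eta^2\vartheta$, we have $|J\vartheta|\le C_0\eta^2\vartheta$ with an absolute constant $C_0$. Also $\int J\vartheta=0$. Hence $|\int\bar TJ\vartheta|\le2C_0\eta^2u(1-u)$.

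Write $u(1-u)=\int\vartheta T\bar T+D$, where $D$ is the variance of $\bar T$ with respect to $\vartheta$. Using $0\le\partial_l\bar T=T-W\le T$, we find

$$
D\le\iint_{l_1<l_2}\vartheta(l_1)\vartheta(l_2)\big[\bar T^2(l_2)-\bar T^2(l_1)\big]=\frac2\eta\int\vartheta\,\bar T\,\partial_l\bar T\le\frac2\eta\int\vartheta\,T\bar T .
$$

We fix $\eta$ so small that $2C_0\eta^2(1+2/\eta)\le1/2$. Eq. (2.6) reads $\partial_y\bar T=J\bar T-\bar T\,GW+HR$. Since $T\le GW$, the first term cancels at most half of the second after integration. The bound on $R$ from section 3.3, with $\vartheta\le\eta e^{\eta(l-\ell)}$, gives

$$
u'\le-\tfrac12\int\vartheta\,\bar T\,GW\,dl+CYe^{-\eta\ell}\le-\tfrac12GW(2\ell)\,\big(u-e^{-\eta\ell}\big)+CYe^{-\eta\ell}.
$$

Moreover $\bar W(\ell)\le2\int\vartheta\bar W=2\int(\vartheta-\vartheta')\bar T\le3u$. Integrating over rapidity, we obtain

$$
\bar W(\ell,y)\le3\exp\Big(-\frac12\int_0^yGW(2\ell,y')\,dy'\Big)+CY^2e^{-\eta\ell}.\tag{4.5}
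$$

### 4.3 The field behind the front

From now on we fix $0.9\kappa\le c<\kappa$ and $0.9\le\beta<1$. Let $z=c(y-y_0)$, and suppose that for $y_0\le y\le Y$

$$
W(z,y)\ge w_0>0,\qquad GV(l,y)\le Me^{-\beta l}\quad(0\le l\le z).\tag{4.6}
$$

Eq. (2.5) can be rewritten as $R=-\bar W\,GV-G(\bar WV)+2I(\bar WU)$. Eq. (3.3) then gives

$$
\partial_y\bar W\le J\bar W-\bar W\,IW+2I(\bar WU).
$$

Put $Q=\int e^{-\beta|l|}\bar W\,dl$. We have $Je^{-\beta|l|}\le Ce^{-\beta|l|}$ and $IW\ge w_0(z-l)_+$. In the last term, the function $U(l)\int_{-\infty}^le^{-\beta|l'|}dl'$ is at most $Ce^{-\beta|l|}$ for $l\le z$. Its integral over $l>z$ is at most $C\,GV(z)\le Ce^{-\beta z}$. Hence

$$
Q'\le\int e^{-\beta|l|}\bar W\,\big[C-w_0(z-l)_+\big]dl+Ce^{-\beta z}\le-cQ+Ce^{-\beta z},
$$

since the bracket is below $-c$ except for $l\ge z-C$. Integrating, and using the monotonicity of $\bar W$, we find

$$
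Q\le Ce^{-\beta z},\qquad\bar W(l,y)\le e^{\beta l_+}Q\le Ce^{\beta(l_+-z)}.\tag{4.7}
$$

### 4.4 Absorption of the second field

Let $s=Y-y$. Suppose that $\bar W\le e^{\beta(l_+-Z)}$ for $0\le s\le4$, with $Z$ large. The equation for $V$ can be arranged as

$$
\partial_sV=(J-H)V+H(\bar WV)+I\big((\bar W+2T)V\big)+U^2-V(GW+GV).
$$

We use the weight

$$
w=\big[e^{l-Z}\Psi\big]^{1-s/4}\big[e^{\gamma_c(l-Z)}\big]^{s/4},\qquad\Psi=\min\big(e^{\beta(l_+-Z)},e^{-p(l-Z)}\big).
$$

The slope $\partial_l\ln w$ is at least $\gamma_c$ everywhere. It is at most 1 for $l<0$, at most $1+\beta$ for $0<l<Z$, and equal to $\gamma_c$ for $l>Z$. The terms in $\frac d{ds}\int wV\,dl$ are bounded as follows:

$$
\begin{aligned}
0\le\partial_sw&\le\tfrac12(Z-l)_+\,w,\\
(J-H^t)w&\le w\int_0^\infty e^{-x}j(x)\big(e^{(1+\beta)x}-1\big)dx\le Cw,\\
\bar W\,H^tw&\le\big(C+e^{-\beta Z}l_-\big)w,\\
(\bar W+2T)\int_{-\infty}^lw&\le3w/\gamma_c,\\
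H^t(wU)&\le w\int_l^\infty e^{\beta(l'_+-l_+)}U\,dl'\le(GV+C)\,w,\\
GW&\ge(Z-l)_+-1/\beta-e^{-\beta Z}l_- .
\end{aligned}
$$

The third line uses $H^tw\le(l_-+Ce^{\beta(Z-l_+)})w$ for $l<Z$. The fifth line controls $\int wU^2=\int V\,H^t(wU)$, and uses Eq. (3.5) with $\beta<\gamma<1$.

For $e^{-\beta Z}\le1/4$ these bounds add up to $\frac d{ds}\int wV\le C\int wV$. Since $W_B=O(e^{-2l})$,

$$
\int wV\,dl\le Ce^{-(1+\beta)Z},\qquad0\le s\le4 .\tag{4.8}
$$

At $s=4$ this bounds $\int e^{\gamma_cl}V=p\int e^{\gamma_cl}U$. By Eq. (3.4), this moment subsequently grows at a rate of at most $\chi(\gamma_c)=p\kappa$. The kernel of $G$ is $\min(1,e^{l'-l})\le e^{\gamma_c(l'-l)}$. Therefore, for $y\le Y-4$,

$$
e^{\gamma_cl}\,GV(l,y)\le\int e^{\gamma_cl'}V(l',y)\,dl'\le C\,e^{-(p+\beta)Z+p\kappa(Y-y)}.\tag{4.9}
$$

## 5 The three types of solution at high energy

### 5.1 Fan solutions

Let $\theta$ and $d$ correspond to the speed $c$. By Eq. (3.5) we can choose $M$, independent of $Y$, so that $GV<Me^{-\beta l}$ for $y\ge Y-4$ throughout $\mathcal X$. Let $O_A\subset\mathcal X$ be defined by the following conditions for all $y\in[0,Y]$:

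$$
\text{(i)}\ \ GV(cy,y)<\frac d4,\qquad\text{(ii)}\ \ GV(l,y)<Me^{-\beta l}\ \ (0\le l\le cy),\qquad\text{(iii)}\ \ Q(y)<C_1e^{-\beta cy}.
$$

This set is convex and relatively open.

Suppose that $V$ satisfies (i) and (ii), with equality allowed. Eq. (4.2) with $z=cy$ shows that $W=\Phi_AV$ satisfies Eq. (4.6) with $y_0=0$ and with $w_0$ independent of $Y$. We choose $C_1$ larger than the constant in Eq. (4.7). Then $\Phi_AV$ satisfies (iii). In particular $O_A$ contains $(\Phi_A0,0)$ and is not empty.

Conversely, suppose that $W$ satisfies (iii), with equality allowed. Then section 4.4 applies to $V=\Phi_BW$ with $Z=cY-C$, and Eq. (4.9) becomes

$$
e^{\gamma_cl}\,GV\le\int e^{\gamma_cl'}V\,dl'\le Ce^{-aY-p\kappa y}\quad(y\le Y-4),\qquad a=(p+\beta)c-p\kappa .\tag{5.1}
$$

Note that $0.7\kappa<a<\beta c$, and that $a\to\kappa$ as $c\to\kappa$ and $\beta\to1$. For $l\le\kappa y$, Eq. (5.1) gives $GV\le Ce^{-aY}e^{-l}$. At large $Y$, conditions (i) and (ii) therefore hold for $y\le Y-4$. For $y\ge Y-4$ they follow from the choice of $M$.

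We have shown that $\Phi(\overline{O}_A)\subset O_A$. The mirror set $O_B$ has the same property. The two closures are disjoint, because $V(cY/4,Y/2)$ is close to 0 on one and close to 1 on the other.

We now use the fixed point index of a compact map of a closed convex set into itself [15]. It is additive over disjoint relatively open sets, and a non-zero index implies a fixed point. It equals 1 on a non-empty convex open set whose closure is mapped into the set, by homotopy to a constant map. The index is thus 1 on each of $\mathcal X$, $O_A$ and $O_B$, and it is $-1$ on $\mathcal X\setminus(\overline O_A\cup\overline O_B)$. There is a solution in $O_A$, a solution in $O_B$, and a solution outside both.

### 5.2 Classification of all solutions

Let $\ell=\epsilon Y$. By Eq. (4.4) we can fix $\epsilon>0$, independently of $c$ and $\beta$, so that at large $Y$ every physical solution obeys

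$$
\int_0^{Y/10}(GW+GV)(2\ell,y)\,dy\ge2\epsilon Y,\tag{5.2}
$$

and also the mirror inequality. We say that a solution is of

- **type A** if $\int_0^YGV(2\ell,y)\,dy<\epsilon Y$;
- **type B** if $\int_0^YGW(2\ell,y)\,dy<\epsilon Y$;
- **type AB** if neither inequality holds.

A solution in $O_A$ is of type A, by Eqs. (5.1) and (3.5). We now prove the converse.

For a solution of type A, Eqs. (5.2) and (4.5) give $W(\ell,y_0)\ge1/2$ at $y_0=Y/10$. Consider the window at $z_1=\ell-2r+c(y-y_0)$. It starts with $m\ge m_0=\min(\frac12\int\theta,d/2)$. As long as $m\ge m_0/2$, we have $T(z_1)\ge W(z_1)\ge m_0/4r$. Eq. (3.11) then gives

$$
GV(z_1)\le C(1+Y+z_1)e^{-z_1}\le d/4 .
$$

By Eq. (4.2) and continuity, $m$ never falls below $m_0$.

For $0\le l\le c(y-y_0)$, Eq. (3.10) now yields

$$
GV(l)=\int_l^{z_1}U\,dl'+GV(z_1)\le Ce^{-l}.
$$

Thus Eq. (4.6) holds, and section 4.4 applies with $Z=0.9cY-C$. This gives Eq. (5.1) with $a$ replaced by $0.9(p+\beta)c-p\kappa$, which is still positive. Conditions (i) and (ii) follow as before, and they imply (iii). The solution lies in $O_A$.

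Types A and B are therefore exactly the solutions in $O_A$ and $O_B$, for any admissible $c$ and $\beta$ once $Y$ is large enough. The third solution of section 5.1 is of type AB. A symmetric solution is also of type AB, since it cannot lie in both $O_A$ and $O_B$.

For type AB, Eq. (4.5) and its mirror image give

$$
1-W(\ell,Y)\le Ce^{-\epsilon'Y},\qquad1-V(\ell,0)\le Ce^{-\epsilon'Y},\qquad\epsilon'=\eta\epsilon/2 .\tag{5.3}
$$

Each field is then saturated at the far end of its evolution, although Eq. (3.10) prevents the two from being saturated at large momenta at the same rapidity.

## 6 Nucleus-nucleus scattering amplitude

### 6.1 The action at high energy

We substitute these estimates into the sum rule. For type AB, Eq. (5.3) and $\int_\ell^\infty\rho_{A,B}\le Ce^{-\ell}$ give $0\le n_A+n_B-\omega\le Ce^{-\epsilon'Y}$. For type A, Eqs. (4.7) and (5.1) give

$$
|\omega-n_B|\le\int\rho_AV(0)\,dl+\int\rho_B\bar W(Y)\,dl\le Ce^{-aY}.\tag{6.1}
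$$

Here $a$ can be taken arbitrarily close to $\kappa$. We show next that the exponent $\kappa$ is exact.

*Distance from the BK solution.* Let $W_0=\Phi_A0$ be the BK solution. Put $T_0=HW_0$, $\delta=W_0-W$ and $\Delta=H\delta$. By Eq. (2.6),

$$
\partial_y\Delta=J\Delta+\bar T\,I\Delta-\Delta\,IT_0+HR .
$$

Pairing with the negative part $\Delta_-$ gives $\frac12\frac d{dy}\|\Delta_-\|^2\le(\Delta_-,\chi\Delta_-)\le4\ln2\,\|\Delta_-\|^2$. Hence $\Delta\ge0$, and so $\partial_y\Delta\le\chi\Delta+HR$.

Eq. (3.5) and $W\le1$ imply $W\le Ce^{-(p-\gamma_c)(l-\kappa y)}$. For type A, Eqs. (3.12) and (5.1) then give $HR\le Ce^{-aY-pl}$ for $y\le Y-4$. For later $y$, Eq. (3.5) gives $HR\le Ce^{-pl}$. By Duhamel's formula and $a>p\kappa$,

$$
0\le T_0-T\le\begin{cases}Ce^{-aY-p(l-\kappa y)},&y\le Y-4,\\ Ce^{-pl},&y\ge Y-4 .\end{cases}\tag{6.2}
$$

In addition $\Delta\le\bar T\le\bar W$.

*The action in terms of the BK solution.* Eq. (2.7) gives $\frac d{dy}(W_0,V)=v_1-\Gamma(V;\delta,\delta)+\Gamma(W_0;V,V)$. Combining this with Eq. (3.9) at $y=0$, we obtain

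$$
n_B-\omega=\int\rho_B\bar T_0(Y)\,dl+\int_0^Y\Gamma(W_0;V,V)\,dy-\int_0^Y\Gamma(V;\delta,\delta)\,dy .\tag{6.3}
$$

By Eq. (3.8), the second term is non-negative and $\Gamma(V;\delta,\delta)=\int e^l\Delta\,I\Delta\,d\mu_V$.

For $y\le Y-4$, the last expression is at most $Ce^{-2aY}$, by Eqs. (5.1) and (6.2). For later $y$ we have $\Delta\le C\min(e^{\beta(l_+-Z)},e^{-pl})\le C\Psi$. Since $p\beta/(p+\beta)>1/3$, this also gives $I\Delta\le Ce^{-Z/3}(1+l_-)$. Integrating by parts and using Eq. (4.8), we find $\int e^l\Psi(1+l_-)\,d\mu_V\le Ce^{-\beta Z}$. The third term of Eq. (6.3) is therefore at most

$$
CYe^{-2aY}+Ce^{-(\beta+1/3)cY}\le Ce^{-1.1\kappa Y}.
$$

*The first term.* Take the function $\theta$ for $c=0$, shifted to $[-2r,0]$, and put $h=\int\theta\,\bar T_0\,dl$. On this interval $J\theta\ge-C\theta$ and $IT_0\le CY$. Outside it $J\theta\ge0$, and $J\theta\ge e^{-l}/C$ for $l>0$. By Eq. (3.5), $\bar T_0\ge1/2$ for $l\ge\kappa Y+C$. Hence

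$$
h'\ge-CYh+e^{-\kappa Y}/C,\qquad2r\,\bar T_0(0,Y)\ge h(Y)\ge\frac{e^{-\kappa Y}}{CY}.
$$

Since $\int_0^\infty\rho_B\,dl>0$, the first term of Eq. (6.3) is at least $e^{-\kappa Y}/CY$, and it dominates the third. We have proved the following.

**Theorem 3.** *At large $Y$, every physical solution is of exactly one of the types A, B and AB, and each type occurs. For every $\nu>0$ and sufficiently large $Y$,*

$$
\begin{aligned}
\text{type A:}&\qquad e^{-\kappa Y}/CY\le n_B-\omega\le e^{-(\kappa-\nu)Y},\\
\text{type B:}&\qquad e^{-\kappa Y}/CY\le n_A-\omega\le e^{-(\kappa-\nu)Y},\\
\text{type AB:}&\qquad0\le n_A+n_B-\omega\le Ce^{-\epsilon'Y}.
\end{aligned}\tag{6.4}
$$

*For identical sources, every symmetric solution is of type AB. The solutions of least action therefore break the projectile-target symmetry.*

### 6.2 The amplitude

Suppose that the nuclei contain $\mathcal N_A=\int d^2b\,S_A$ and $\mathcal N_B=\int d^2b\,S_B$ dipoles. By Eqs. (2.2), (2.10) and (3.7), any choice of physical solutions gives

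$$
\tfrac12\,\Omega(b,Y)\le\mathcal N_A+\mathcal N_B\qquad\text{for all }b\text{ and }Y .\tag{6.5}
$$

As in Refs. [6,8], we take the amplitude to be determined by the solution of least action, here chosen at each $b'$. The minimum is attained, because the set of solutions is compact. Theorem 3 gives its limit at each $b'$, and Theorem 2 provides an integrable bound. Dominated convergence gives

$$
\boxed{\ \lim_{Y\to\infty}\mathrm{Im}\,A(b,Y)=1-\exp\Big(-\int d^2b'\,\min\big\{S_A(b'),\,S_B(b-b')\big\}\Big)\ }\tag{6.6}
$$

At each $b'$ the limit is approached from below as $e^{-\kappa Y(1+o(1))}$, that is, as $1/Q_s^2(Y)$ up to subexponential factors. This does not conflict with the faster law of Ref. [16], which concerns a dipole of fixed size.

The Glauber-Gribov opacity for one BFKL Pomeron grows as $e^{4Y\ln2}/\sqrt Y$. Both formulae give a nearly black disc in central collisions. They differ in peripheral collisions, where Eq. (6.6) remains grey at arbitrarily high energy.

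## 7 Conclusions

Our main results are the existence of physical solutions at all rapidities, the sum rule of Eq. (3.7), and the classification of Eq. (6.4). The first answers the question raised in Ref. [5] for our class of sources. The others determine the high energy amplitude of Eq. (6.6) and the exponent with which it is approached.

These results cover the initial condition $\phi=\phi_0e^{-l}$ of Ref. [3], and they change three of its conclusions. The physical solution is not unique. The wide region in which both fields are saturated is excluded by Eqs. (3.10) and (3.11). The opacity is bounded, rather than growing as $z_Y^2$.

The symmetry breaking and the dominance of fan diagrams, found numerically in Ref. [6], follow from Theorem 3 and Eq. (6.2). Ref. [8] allows a quantitative check. It treats central gold-gold collisions with $\bar\alpha_S=0.2$ and with eikonal sources normalized to $\int d^2b\,f_A(k\to\infty)=197$. These sources have $\lambda\approx0.2$ at the centre and satisfy our assumption. Eqs. (2.10) and (6.6) give a limiting action of $197/0.2=985$, while Ref. [8] reports a plateau at about 1000. For the symmetric solution we predict twice this limit.

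The proofs apply to tree diagrams at fixed coupling, with equations local in impact parameter and sources linear in the fields. They do not cover initial amplitudes above unity, or non-monotone gluon densities such as Gaussian ones. They also do not address the dipole-dipole problem of Ref. [10]. We have not shown that there is only one solution of each type, nor found the rapidity at which the three types first appear. The choice of the least action in Eq. (6.6) is the usual semi-classical prescription; Theorems 1-3 and Eq. (6.5) do not depend on it.
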